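\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\expect}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\partial_\infty}
\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\dist}{dist}

\title{The conformal dimension of random $2$-dimensional hypertrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kahle and Newman proved that a determinantal random $2$-dimensional hypertree is aspherical with high probability, and that its fundamental group is hyperbolic of cohomological dimension $2$. We show that with high probability the boundary of this group has conformal dimension $2+o(1)$. All of these statements are also proved for the uniform measure, and more generally for every $O(1/n)$-spread measure on hypertrees with $n$ vertices.
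\end{abstract}

\maketitle

\section{Introduction}

Trees are the graphs whose reduced homology vanishes. Kalai \cite{Kalai} took this as the starting point for a theory of trees in higher dimensions.

\begin{definition}
A \emph{$2$-tree}, or $2$-dimensional hypertree, is a finite $2$-dimensional simplicial complex $T$ with complete $1$-skeleton and with $H_1(T;\Q)=H_2(T;\Q)=0$.
\end{definition}

Let $\T(n)$ be the set of $2$-trees on $[n]=\{1,\dots,n\}$. Each of them has $\binom{n-1}{2}$ triangles. There are two natural probability measures on $\T(n)$. One is the uniform measure. The other is the \emph{determinantal measure} of Lyons \cite{Lyons}, which gives $T$ the probability $|H_1(T)|^2/n^{\binom{n-2}{2}}$; these numbers sum to $1$ by Kalai's extension of Cayley's formula. An event holds \emph{with high probability (w.h.p.)} if its probability tends to $1$ as $n\to\infty$.

\begin{theorem}[Kahle--Newman \cite{KN}]\label{thm:KN}
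For the determinantal measure, w.h.p.\ $T$ is aspherical and $\pi_1(T)$ is a hyperbolic group of cohomological dimension $2$.
\end{theorem}

The boundary $\bd G$ of a hyperbolic group $G$ has a metric that is well defined up to quasisymmetry. Its \emph{conformal dimension} $\Confdim\bd G$ is the infimum of the numbers $Q$ such that $\bd G$ is quasisymmetric to an Ahlfors $Q$-regular space. This quasi-isometry invariant goes back to Pansu \cite{Pansu}, and it takes arbitrarily large values on hyperbolic groups of cohomological dimension $2$. For $\pi_1(T)$, the proof of Theorem \ref{thm:KN} places it between $1$ and $O(\log n)$. We find its limit, and we need only the following property of the measure.

\begin{definition}
A probability measure on $\T(n)$ is \emph{$C$-spread} if $\prob[A\subseteq T]\le (C/n)^{|A|}$ for every set $A$ of triangles.
\end{definition}

\begin{theorem}\label{thm:main}
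Let $T$ be sampled from the determinantal measure on $\T(n)$, from the uniform measure, or from any $C$-spread measure with $C$ fixed. Then w.h.p.\ $T$ is aspherical, $\pi_1(T)$ is a hyperbolic group of cohomological dimension $2$, and
\[
2\le \Confdim\bd\pi_1(T)\le 2+B\sqrt{\frac{\log\log n}{\log n}},
\]
where $B$ depends only on $C$.
\end{theorem}

The main work is the upper bound. We do not claim that the error term has the correct order.

Here is a heuristic for the value $2$. An average edge lies in about three triangles. Suppose we extend a $1$-cocycle outward through the universal cover. A value $1$ arriving at an edge enters two new triangles, and in each it can be split into two values $1/2$. This multiplies the sum of $p$th powers by $4\cdot2^{-p}$, so for $p>2$ we expect many $\ell^p$ cocycles. There are two difficulties. The degrees are irregular, so an even split need not work, and we must find splitting ratios that work along all paths at once. Also, the vertex links contain cycles, including short ones, so different branches of the construction could collide.

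Much of the work since \cite{KN} concerns homology. M\'esz\'aros found the local limit of the determinantal measure \cite{MesLocal}, proved that the torsion has an exponential growth rate \cite{MesGrowth}, and showed that the $2$-torsion is not Cohen--Lenstra distributed \cite{MesTwo}. Jung \cite{Jung} proved the Cohen--Lenstra law at odd primes. Vander Werf \cite{VW} described the links and proved Property (T) for unions of many independent $2$-trees. The uniform measure was studied experimentally in \cite{KLNP}. The closest result to ours is Mackay's theorem \cite{Mackay} that a random group with a fixed number of long relators has conformal dimension $2+o(1)$. Like Mackay, we follow Bourdon and Kleiner \cite{BK} in bounding conformal dimension by constructing $\ell^p$ cocycles. Mackay's construction uses walls and small cancellation, and does not apply directly to a complex made of triangles.

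In Section \ref{sec:spread} we prove all the probabilistic estimates; the later sections are deterministic. In Section \ref{sec:hyp} we extend Theorem \ref{thm:KN} to spread measures, and in Section \ref{sec:lower} we prove the lower bound. Sections \ref{sec:weights} and \ref{sec:galleries} deal with the two difficulties above, and Section \ref{sec:upper} proves the upper bound. Section \ref{sec:questions} lists some open questions.

\section{Spread measures}\label{sec:spread}

The uniform measure does not have negatively correlated faces \cite{KLNP,KN}. Log-concavity is an adequate substitute. The argument below is a form of entropic independence \cite{AJKPV}.

\begin{lemma}
The determinantal measure is $3$-spread and the uniform measure is $3\ee$-spread.
\end{lemma}

\begin{proof}
For both measures, each triangle has probability $3/n$ by symmetry. The first claim then follows from negative association \cite{Lyons}, as in \cite[Section 2]{KN}.

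The $2$-trees on $[n]$ are the bases of a matroid. So for the uniform measure, the polynomial $g(z)=\expect\prod_{t\in T}z_t$ is log-concave on the positive orthant \cite{AOV}. Comparing $\log g$ with its tangent plane at $(1,\dots,1)$ gives $\log g(z)\le\sum_t\frac3n(z_t-1)$. Put $z_t=n/3$ for $t\in A$ and $z_t=1$ otherwise. Then $(n/3)^{|A|}\,\prob[A\subseteq T]\le g(z)\le\ee^{|A|}$.
\end{proof}

Write $f_i$ for the number of $i$-dimensional faces. A set $S$ of edges \emph{spans} a triangle if it contains all three of its edges. Subcomplexes of a $2$-tree have no $2$-cycles. Hence $S$ spans at most $|S|$ triangles of $T$, and every connected subcomplex satisfies
\begin{equation}\label{eq:euler}
f_1\ge f_0+f_2-1.
\end{equation}

A \emph{flag} is a pair $(e,t)$ consisting of a triangle $t$ and one of its edges $e$. The \emph{incidence graph} of a complex has the edges and triangles as nodes, joined according to the flags. A union of triangles is \emph{strongly connected} if its incidence graph is connected.

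The incidence graph $I$ of a $2$-tree is connected, because every vertex link is connected. Indeed, if $J$ were a proper component of the link of $v$, the cochain equal to $1$ on the edges from $v$ to $J$ and to $0$ elsewhere would be a nonzero class in $H^1(T;\Q)$.

\begin{proposition}\label{prop:typical}
Fix $C\ge3$ and $m$. There are $a,c_0,\epsilon,\epsilon'\in(0,1/4)$, depending only on $C$, such that for a $C$-spread measure the following hold w.h.p., with $L=\lfloor a\log n\rfloor$.
\begin{enumerate}
\item[(S1)] Every edge lies in at most $\log n$ triangles.
\item[(S2)] Every subcomplex with at most $m$ vertices has $f_2\le f_0$.
\item[(S3)] Every strongly connected subcomplex with at most $L$ triangles has $f_2\le f_0$.
\item[(S4)] Every set $S$ of at most $\epsilon n^2$ edges spans at most $(1-c_0)|S|$ triangles.
\item[(S5)] For every set $S$ of at most $\epsilon' n^2$ edges, at most $\epsilon n^2/2$ triangles have an edge in $S$.
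\end{enumerate}
\end{proposition}

\begin{proof}
(S1) fails with probability at most $n^2C^k/k!=o(1)$, where $k=\lceil\log n\rceil$. (S2) fails with probability $O(\sum_{j\le m}n^jn^{-j-1})=o(1)$.

A strongly connected complex with $k$ triangles is the image of a complex with $k+2$ vertices, obtained by gluing $k$ triangles along edges in the pattern of a tree. There are at most $12^k$ such patterns. At most $(k+2)^6n^{k-1}$ maps from $k+2$ vertices to $[n]$ have fewer than $k$ values. So (S3) fails with probability at most $\sum_{k\le L}(12C)^k(k+2)^6/n$, which is $o(1)$ for $a=1/(2\log(12C))$.

Once $\epsilon$ has been chosen, (S5) fails with probability at most $2^{n^2}(2\ee C\epsilon'/\epsilon)^{\lceil\epsilon n^2/2\rceil}$, which is $o(1)$ for small $\epsilon'$.

It remains to prove (S4); a related count for cores appears in \cite{ALLM}. Fix an integer $C_1\ge\ee C$. W.h.p., for every vertex $v$ and vertex set $J$, at most $C_1|J|$ triangles consist of $v$ and two vertices of $J$. Indeed, the probability of failure is at most
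\[
n\sum_{j=1}^n\left[\frac{\ee n}{j}\Big(\frac{\ee Cj}{2C_1n}\Big)^{C_1}\right]^j\le n\sum_{j=1}^n2^{-j}\Big(\frac jn\Big)^2=o(1).
\]
Assume this bound on links, and (S3). Put $C_2=3C_1+1$, $c=1/(2C_2)$ and $\epsilon=\tau^2/2$, with $\tau$ small. We show that w.h.p.\ every strongly connected subcomplex $U$ with $k$ triangles and $s\le\epsilon n^2$ edges has $s>(1+c)k$. Summing over strongly connected components then gives (S4) with $c_0=c/(1+c)$. If $k\le L$, then $s\ge\max\{3,2k-1\}\ge3k/2$ by (S3) and \eqref{eq:euler}. So suppose that $k>L$ and $s\le(1+c)k$.

Call a vertex \emph{heavy} if it lies in more than $\tau n$ edges of $U$, and \emph{light} otherwise. There are at most $2s/(\tau n)$ heavy vertices. We explore $U$, starting with one \emph{known} edge. Take the known edges in turn. For each one, go through the triples containing it that have not yet been considered, in a fixed order, and ask whether they are triangles of $U$. After a positive answer, all edges of the triple become known. This finds all of $U$ with at most $sn\le2kn$ questions.

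Call a question \emph{special} if, when it is asked, the triple has two known edges meeting at a light vertex, or a known edge opposite a heavy vertex. The number of special questions is at most $s\tau n+2s^2/(\tau n)\le4k\tau n$. Let $k_0$ of them have a positive answer. Every other positive answer reveals one or two new edges; let $k_1$ and $k_2$ count the two cases.

In the first case, the triangle has one heavy vertex and the new edge joins its two light vertices. Hence at most $1+2k_0+2k_2\le3(k_0+k_2)$ edges of $U$ join a heavy vertex to a light one. The bound on links gives $k_1\le3C_1(k_0+k_2)$, so $k\le C_2(k_0+k_2)$. Also $s\ge k_1+2k_2=k-k_0+k_2$, so $k_2\le k_0+ck$. Therefore $k_0\ge k/(4C_2)$.

Now $U$ is determined by the first edge, the set of heavy vertices, and the positions of the positive answers among the special questions and among the other questions. For large $n$ there are at most $(n+1)^{4k/(\tau n)}\le2^k$ choices of heavy set. So the number of possibilities for $U$ is at most
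\[
n^22^k\sum_{k_0\ge k/(4C_2)}\frac{(4k\tau n)^{k_0}}{k_0!}\,\frac{(2kn)^{k-k_0}}{(k-k_0)!}\le n^2(8\ee n)^k(2\tau)^{k/(4C_2)}.
\]
Each appears with probability at most $(C/n)^k$. Choose $\tau$ with $8\ee C(2\tau)^{1/(4C_2)}\le\ee^{-3/a}$. Then the sum over $k>L$ is $O(1/n)$.
\end{proof}

By (S3) and \eqref{eq:euler}, the incidence graph of a strongly connected subcomplex with at most $L$ triangles has cycle rank $2f_2-f_1+1\le2$. This gives one more property.
\begin{enumerate}
\item[(S6)] Every connected subgraph of $I$ with at most $L$ triangles has cycle rank at most $2$.
\end{enumerate}

\section{Asphericity and hyperbolicity}\label{sec:hyp}

The arguments in Sections 3 and 5 of \cite{KN} use probability only to verify the hypothesis of the next theorem. Its two conclusions rest on work of Costa and Farber \cite{CF} and of Babson, Hoffman and Kahle \cite{BHK}, respectively.

\begin{theorem}[\cite{BHK,CF,KN}]\label{thm:det}
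There are absolute constants $m$ and $K\ge1$ with the following property. Suppose that every subcomplex of a $2$-tree $T$ with at most $m$ vertices has $f_2\le f_0$. Then $T$ is aspherical, and every null-homotopic loop of length $k$ in $T$ has a filling with at most $Kk$ triangles.
\end{theorem}

From now on $n$ is large and $T$ satisfies (S1)--(S6) with this $m$. Let $G=\pi_1(T)$, and let $X$ be the universal cover of $T$, with the graph metric on its $1$-skeleton. Since $K$ is absolute, $X$ is hyperbolic with an absolute hyperbolicity constant \cite[III.H.2.9]{BH}.

\begin{theorem}\label{thm:cd}
The complex $T$ is aspherical, and $G$ is a torsion-free non-elementary hyperbolic group of cohomological dimension $2$.
\end{theorem}

\begin{proof}
By Theorem \ref{thm:det}, $T$ is aspherical and $G$ is hyperbolic. So $G$ is torsion-free, of cohomological dimension at most $2$.

Suppose that $G$ is trivial, and fix an edge $xy$. For each other vertex $w$, the cycle $xyw$ bounds a $2$-chain supported on at most $3K$ triangles. Restrict this chain to the strongly connected component of its support that contains $xy$. The boundary of the restriction is a nonzero cycle supported on the three edges of $xyw$. So $w$ belongs to a triangle within distance $6K$ of $xy$ in $I$. By (S1), only $(\log n)^{O(1)}$ vertices have this property, a contradiction.

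Thus $G$ is nontrivial. Its abelianization is finite, so it is not free, and in particular not cyclic. By the theorem of Stallings and Swan \cite{Stallings,Swan}, its cohomological dimension is $2$.
\end{proof}

\section{The conformal dimension is at least $2$}\label{sec:lower}

We first review the relation between conformal dimension and $\ell^p$ cocycles. Chains and cochains are real, $d$ is the coboundary, and $\one_\sigma$ is the cochain dual to an oriented face $\sigma$. For a hyperbolic graph or complex $\Gamma$, let $A_p(\Gamma)$ be the set of continuous functions $u$ on the compact space $\Gamma^{(0)}\cup\bd\Gamma$ such that $du\in\ell^p$.

\begin{theorem}[Bourdon--Pajot \cite{BP}; Bourdon--Kleiner {\cite[Theorem 3.8]{BK}}]\label{thm:BK}
Let a non-elementary hyperbolic group $H$ act properly and cocompactly on a connected locally finite graph $\Gamma$, and let $p\ge1$.
\begin{enumerate}
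\item If $p>\Confdim\bd H$, then $A_p(\Gamma)$ separates the points of $\bd\Gamma$.
\item If $H$ is one-ended and $A_p(\Gamma)$ separates the points of $\bd\Gamma$, then $\Confdim\bd H\le p$.
\end{enumerate}
\end{theorem}

The lower bound is a case of Bourdon's vanishing theorem for $\ell^p$-cohomology above the conformal dimension \cite{Bourdon}. We include a short proof.

\begin{theorem}\label{thm:lower}
We have $\Confdim\bd G\ge2$.
\end{theorem}

\begin{proof}
The $\ell^2$-Betti numbers satisfy $b_0^{(2)}-b_1^{(2)}+b_2^{(2)}=\chi(T)=1$, and $b_0^{(2)}=0$ since $G$ is infinite \cite[Theorem 1.35]{Luck}. So $X$ has a nonzero square-summable $2$-cycle $z$. Choose a triangle $t$ with $z(t)\ne0$. Then $\one_t$ is not the coboundary of an $\ell^2$ cochain.

Suppose that $\Confdim\bd G<2$. By Theorem \ref{thm:BK}, the algebra $A_2(X)$ separates the points of $\overline X=X^{(0)}\cup\bd X$, so it is uniformly dense in the continuous functions. It is also closed under composition with Lipschitz functions. Hence every finite open cover of $\overline X$ has a subordinate partition of unity in $A_2(X)$.

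Since $X$ is contractible, $\one_t=d\varphi$ for some cochain $\varphi$. For vertices $x,y$, let $\Phi(x,y)$ be the sum of $\varphi$ along a chosen geodesic from $x$ to $y$. Call a subset of $\overline X$ \emph{small} if $\Phi(x,y)+\Phi(y,w)=\Phi(x,w)$ for all vertices $x,y,w$ in it. Geodesic triangles can be filled within a bounded distance of themselves, so every point of $\overline X$ has a small neighborhood. Choose a finite open cover $\{U_i\}$ such that $U_i\cup U_j$ is small whenever $U_i$ meets $U_j$. Choose vertices $x_i\in U_i$ and a subordinate partition of unity $\rho_i\in A_2(X)$, and put $u(x)=\sum_i\rho_i(x)\Phi(x_i,x)$.

For all but finitely many edges $xy$, each $U_i$ with $\rho_i(x)\neq0$ or $\rho_i(y)\ne0$ contains both $x$ and $y$. If $j$ is one such index, then $\sum_id\rho_i=0$ gives
\[
du(xy)-\varphi(xy)=\sum_id\rho_i(xy)\,\Phi(x_i,x)=\sum_id\rho_i(xy)\,\Phi(x_i,x_j).
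\]
So $\varphi-du$ is in $\ell^2$ and has coboundary $\one_t$, a contradiction.
\end{proof}

\section{Splitting ratios}\label{sec:weights}

Let $1/\log n\le\kappa\le1$ and $p=2+\kappa$. We assign a cost $W(e,t)$ to carrying a unit of mass out of the triangle $t$ through the edge $e$. Mass that enters a triangle through one edge will be divided between the other two in inverse proportion to their costs. Accordingly, if $t$ has edges $e,e',e''$, and $W'=W(e',t)$ and $W''=W(e'',t)$, we define the cost of entering $t$ through $e$ to be
\[
V(e,t)=\Big(\frac{W''}{W'+W''}\Big)^pW'+\Big(\frac{W'}{W'+W''}\Big)^pW''.
\]
For $p=2$ this is the rule for conductances in series. Recursions of that kind occur in the spectral theory of random complexes \cite{LP}. The main result of this section is that for $p>2$ the costs can be made to contract.

\begin{proposition}\label{prop:weights}
There is $c_1>0$, depending only on $C$, such that the following holds with $\eta=c_1\kappa$. There are positive costs $W$ on the flags of $T$, and a number $D\ge1$ with $\log D=O(\eta^{-1}\log\log n)$, such that every flag $(e,t)$ satisfies
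\begin{equation}\label{eq:contract}
\sum_{t'\supset e,\ t'\ne t}V(e,t')\le(1-\eta)W(e,t)\qquad\text{and}\qquad\max\{W',W''\}\le D\,V(e,t).
\end{equation}
\end{proposition}

We obtain $W$ from a nonlinear eigenvector, and bound the eigenvalue by double counting. Each edge distributes one unit among its triangles. If the eigenvalue is too large, no triangle can receive much more than one unit, and a triangle whose three costs are comparable receives less. This contradicts the sparsity of $T$.

\begin{proof}
We will choose small constants $\theta$, $\beta$ and $c_1$, in that order, depending only on $C$. Define $\delta$ by $(4\delta/\eta)^\eta=\eta/(3\log n)$. Then $\log(1/\delta)=O(\eta^{-1}\log\log n)$.

\smallskip\noindent\emph{Step 1: an eigenvector.}
For a nonnegative function $v$ on flags, put $r(e)=\sum_{t\supset e}v(e,t)$. Let $r_-(t)$ and $r_+(t)$ be the least and greatest values of $r$ on the edges of $t$, and put
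\[
W(e,t)=r(e)-v(e,t)+\delta r_+(t).
\]
Then $\delta r_+(t)\le W(e,t)\le2r_+(t)$. Set $V=0$ on triangles with $r_+=0$. The map $v\mapsto V$ is continuous and homogeneous of degree one, and $V$ is positive on every triangle with $r_+>0$. Brouwer's theorem, applied on the simplex $\sum v=1$, gives $v\ne0$ and $\lambda>0$ with $V=\lambda v$. Since $I$ is connected, $v$ is positive everywhere.

As $p\le3$, we have $V(e,t)\ge\delta r_+(t)/4$. So the second inequality of \eqref{eq:contract} holds with $D=8/\delta$. The first holds if $\lambda\le1-\eta$. We assume that $\lambda>1-\eta$, so that $1/\lambda\le1+2\eta$, and derive a contradiction. Define the \emph{shares} $\xi(e,t)=v(e,t)/r(e)$. They sum to $1$ at each edge.

\smallskip\noindent\emph{Step 2: the shares of one triangle.}
Fix a triangle $t$, and write $r_i,v_i,W_i,\xi_i$ for the values at its three edges. Throughout, $\{i,j,k\}=\{1,2,3\}$. Write $W_i=\sigma/y_i$ with $y_1+y_2+y_3=1$, and put $\pi=y_1y_2y_3$. Let $z=y_j/(y_j+y_k)$. Using $z^\kappa\le1-\kappa(1-z)$ and $(1-z)^\kappa\le1-\kappa z$, we get
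\begin{equation}\label{eq:v}
v_i=\frac{z^{1+\kappa}+(1-z)^{1+\kappa}}{\lambda}\cdot\frac{\sigma}{1-y_i}\le\frac{\mu\sigma}{1-y_i},\qquad\mu=1+2\eta-2\kappa z(1-z).
\end{equation}
So $x_i=v_i/(v_i+W_i)$ satisfies
\[
x_i\le\frac{\mu y_i}{1+(\mu-1)y_i}\le y_i+(\mu-1)y_i(1-y_i)\le y_i+\eta-2\kappa\pi.
\]
By \eqref{eq:v} we also have $v_i\le(1+2\eta)\min\{W_j,W_k\}$. Together with $v_i\le r_i$, this gives
\begin{equation}\label{eq:vmin}
v_i\le(1+2\eta)(r_-+\delta r_+).
\end{equation}

Call $t$ \emph{steep} if $\delta r_+>\eta r_-$. If $t$ is not steep, then $r_i\le v_i+W_i\le(1+\eta)r_i$, and therefore
\begin{equation}\label{eq:share}
x_i\le\xi_i\le x_i+\eta,\qquad\xi_i\le y_i+2\eta-2\kappa\pi,\qquad v_i\le2r_-.
\end{equation}
In this case we define the \emph{slack} of $t$ to be $s(t)=1+6\eta-\xi_1-\xi_2-\xi_3$. It is at least $6\kappa\pi$.

Call $t$ \emph{tight} if it is not steep and $s(t)\le\beta\kappa$. We claim that if $\beta$ is small in terms of $\theta$, and $c_1\le\beta$, then
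\begin{equation}\label{eq:tight}
t\text{ tight and }\xi_i\ge\theta\quad\Longrightarrow\quad\frac{r_i}{r_j}+\frac{r_i}{r_k}\le1+\theta.
\end{equation}
Indeed, the three numbers $y_j+2\eta-\xi_j$ are nonnegative and have sum $s(t)\le\beta$. So $x_j\ge y_j-2\beta$ for each $j$. We also have $\pi\le\beta$ and $y_i\ge\theta/2$. Now
\[
r_i\le v_i+W_i\le\frac{(1+2\eta)\sigma}{y_i(y_j+y_k)},\qquad(1+\eta)r_j\ge\frac{W_j}{1-x_j}\ge\frac{\sigma}{y_j(y_i+y_k+2\beta)},
\]
and likewise for $r_k$. Hence
\[
\frac{r_i}{r_j}+\frac{r_i}{r_k}\le(1+\eta)(1+2\eta)\left(1+\frac{2\beta}{y_i}+\frac{2y_jy_k}{y_i(y_j+y_k)}\right).
\]
Since $2y_jy_k/(y_j+y_k)\le\sqrt{y_jy_k}\le\sqrt{2\beta/\theta}$, the claim follows.

\smallskip\noindent\emph{Step 3: the total slack is small.}
Put
\[
\Omega=\sum_er(e)^\eta=\sum_{(e,t)}\xi(e,t)\,r(e)^\eta,\qquad\Omega'=\sum_tr_-(t)^\eta.
\]
In a steep triangle, \eqref{eq:vmin} gives $\xi_ir_i^\eta\le v_i^\eta\le(4\delta r_+/\eta)^\eta$. By (S1) and the choice of $\delta$,
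\begin{equation}\label{eq:steep}
\sum_{(e,t):\ t\text{ steep}}\xi(e,t)\,r(e)^\eta\le\frac{\eta}{\log n}\sum_tr_+(t)^\eta\le\eta\Omega.
\end{equation}
In any other triangle, $\xi_i\le2r_-/r_i$ and $r_i^\eta-r_-^\eta\le\eta r_-^\eta(r_i/r_--1)$. So $\xi_i(r_i^\eta-r_-^\eta)\le2\eta r_-^\eta$, and the left side vanishes for at least one $i$. It follows that $\sum_i\xi_ir_i^\eta\le(1+10\eta-s(t))\,r_-^\eta$.

Let $N(u)$ be the number of edges with $r\ge u$, and $M(u)$ the number of triangles that they span. Then $M\le N$, so
\[
\Omega-\Omega'=\int_0^\infty\big(N(u)-M(u)\big)\,\eta u^{\eta-1}\,du\ge0.
\]
Summing our estimates over all triangles now gives
\begin{equation}\label{eq:total}
(\Omega-\Omega')+\sum_{t\text{ not steep}}s(t)\,r_-(t)^\eta\le11\eta\Omega.
\end{equation}
Rescale $v$ so that $N(1)>\epsilon n^2$ and $N(u)\le\epsilon n^2$ for all $u>1$. By (S4),
\begin{equation}\label{eq:M}
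M(u)\le(1-c_0)N(u)\qquad\text{for }u>1.
\end{equation}
So $\Omega-\Omega'\ge c_0(\Omega-n^2/2)$. Taking $c_1\le c_0/22$, we conclude from \eqref{eq:total} that $\Omega\le n^2$.

\smallskip\noindent\emph{Step 4: the contradiction.}
Let $u\ge1$. Then $N(u)$ is the sum of the shares of all flags $(e,t)$ with $r(e)\ge u$. We divide these flags into four classes.
\begin{itemize}
\item Flags of steep triangles contribute at most $\eta n^2$, by \eqref{eq:steep}.
\item Flags with share less than $\theta$ contribute at most $3\theta n^2/2$.
\item Consider a remaining flag whose triangle is not tight. By \eqref{eq:share} we have $r_-\ge\theta/2$, so $s(t)r_-^\eta\ge\beta\kappa\theta/2$. By \eqref{eq:total}, there are at most $22c_1n^2/(\beta\theta)$ such triangles, and each contributes at most $3$.
\item All other flags lie in tight triangles, and each such triangle contributes at most $1+6\eta$. By \eqref{eq:tight}, it has $r_-\ge u/(1+\theta)$ and $r_+\ge2u/(1+\theta)$.
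\end{itemize}
So for $c_1$ small enough,
\begin{equation}\label{eq:N}
N(u)\le\#\Big\{t:\ r_-(t)\ge\frac{u}{1+\theta},\ \ r_+(t)\ge\frac{2u}{1+\theta}\Big\}+3\theta n^2.
\end{equation}
For $u>1+\theta$, this and \eqref{eq:M} give $N(u)\le(1-c_0)N(u/(1+\theta))+3\theta n^2$. Starting from $u=3/2$, we may apply this $q=\lfloor1/(3\theta)\rfloor$ times, since $(1+\theta)^q\le\ee^{1/3}<3/2$. We get
\[
N(3/2)\le\big((1-c_0)^q+3\theta/c_0\big)n^2.
\]
Choose $\theta\le\epsilon/6$ so that the right side is at most $\epsilon'n^2$. By (S5), at most $\epsilon n^2/2$ triangles have $r_+\ge3/2$. Now \eqref{eq:N} with $u=1$ gives $N(1)\le\epsilon n^2$, contrary to our normalization.
\end{proof}

\section{Galleries}\label{sec:galleries}

In this section we find a class of paths through $X$ that never return to an edge they have visited. We begin by choosing edges for these paths to avoid. Put $g=\lfloor L/10\rfloor$, and call a cycle of $I$ \emph{short} if it passes through at most $g$ triangles.

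\begin{lemma}\label{lem:F}
There is a set $F$ of edges of $T$ such that
\begin{enumerate}
\item every short cycle of $I$ contains an edge of $F$,
\item every triangle has at most one edge in $F$, and
\item every ball of radius $2g$ in $I$ contains at most two edges of $F$.
\end{enumerate}
\end{lemma}

\begin{proof}
While some short cycle $Z$ avoids $F$, we add to $F$ an edge of $Z$ that shares no triangle with an edge already in $F$. Each cycle used in this process contains an edge that all later ones avoid, so these cycles are linearly independent. By (S6), no ball of radius $2g$ meets three of them, which gives (3).

We must check that a suitable edge of $Z$ exists. By (S6) again, at most one edge already in $F$ shares a triangle with an edge of $Z$. Suppose that $xy$ is such an edge, and that it shares a triangle with every edge of $Z$. At most two triangles containing $xy$ have an edge on $Z$, since three of them would form a subgraph of cycle rank at least $3$ with $Z$ and $xy$. So the edges of $Z$ are among $xz,yz,yw,xw$, for some vertices $z$ and $w$. There are at least three edges on $Z$, and consecutive ones intersect. So $Z$ visits all four in this cyclic order. Then $T$ contains the boundary of the tetrahedron $xyzw$, which is impossible.
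\end{proof}

We call the edges of $F$, and their lifts to $X$, \emph{forbidden}. A \emph{gallery} is a non-backtracking path $e_0,t_1,e_1,\dots,t_N,e_N$ in the incidence graph of $X$. Its \emph{strip} $\Sigma$ is obtained by gluing disjoint copies of the $t_i$ along the $e_i$. This is a triangulated disk with $N+2$ vertices, all on the boundary, and it maps simplicially to $X$. The edges $e_i$ are the \emph{rungs}. The rungs containing a given vertex of $\Sigma$ are consecutive. By Lemma \ref{lem:F}, a gallery with $N\le g$ and no forbidden rung projects to an embedded path in $I$.

\begin{lemma}\label{lem:local}
Suppose that a gallery has no forbidden rung and that $2\le N\le L/(10K)$. Let $v$ and $w$ be the vertices of $\Sigma$ in $e_0\setminus e_1$ and $e_N\setminus e_{N-1}$. If their images in $X$ are at distance $k$, then $\dist_\Sigma(v,w)\le3(k+7)$.
\end{lemma}

\begin{proof}
The vertices $v$ and $w$ divide the boundary of $\Sigma$ into arcs $\beta_1$ and $\beta_2$. Each rung $e_i$ with $0<i<N$ joins an interior vertex of $\beta_1$ to an interior vertex of $\beta_2$. Let $\alpha$ be a geodesic in $X$ between the images of $v$ and $w$. By Theorem \ref{thm:det}, there is a $2$-chain $z_1$ in $X$ with $\partial z_1=\beta_1-\alpha$, supported on at most $K(2N+2)$ triangles. Adding the suitably oriented strip gives a chain $z_2$ with $\partial z_2=\beta_2-\alpha$. The $t_i$ are distinct, so each has coefficient $\pm1$ in $z_2-z_1$.

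A \emph{wheel} at a vertex is a set of triangles forming a cycle in its link. Mark a vertex of $\Sigma$ if one of the following holds.
\begin{enumerate}
\item[(a)] It has the same image in $T$ as another vertex of $\Sigma$.
\item[(b)] It is not of type (a), and its image in $X$ lies on $\alpha$.
\item[(c)] It is not of type (a), and its image in $X$ is the center of a wheel that contains some $t_i$ and lies in the support of $z_1$ or $z_2$.
\end{enumerate}
The gallery has $N$ distinct triangles in $T$, so by (S3) it has at least $N$ distinct vertices there. Thus at most four vertices have type (a). At most $k+1$ have type (b). Three vertices of type (c) would give three wheels in $T$ with distinct centers. Each has at least three spokes, so it has a spoke that is not a spoke of either of the others. They would therefore give three independent cycles in $I$, connected by the gallery and using at most $N+K(2N+2)\le L$ triangles in all. This contradicts (S6). So at most $k+7$ vertices are marked.

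Let $0<i<N$. One of the two chains, say $z_1$, is nonzero on $t_i$. Let $u$ be the endpoint of $e_i$ on $\beta_2$. If $u$ is not of type (a) or (b), then its image lies on neither $\beta_1$ nor $\alpha$. In that case $z_1$ induces a $1$-cycle in the link of this image, so $t_i$ lies in a wheel and $u$ has type (c).

Thus each of these rungs has a marked endpoint. Since $v$ and $w$ are also marked, every vertex of $\Sigma$ is within distance $1$ of a marked vertex. A geodesic has at most three vertices within distance $1$ of a given vertex, and the lemma follows.
\end{proof}

Put $h=\lfloor bL\rfloor$, where $b>0$ is a small absolute constant. Call a gallery \emph{straight} if it has no forbidden rung and each vertex of its strip lies on at most $3h$ rungs.

\begin{proposition}\label{prop:straight}
For a suitable $b$ there is an absolute constant $R$ such that the following hold for every straight gallery.
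\begin{enumerate}
\item Its rungs are distinct edges of $X$.
\item If its first and last rungs lie on a geodesic $\gamma$ of $X$, then all of its triangles are within distance $R$ of $\gamma$.
\end{enumerate}
\end{proposition}

\begin{proof}
We use the local-to-global principle for quasi-geodesics \cite[Chapter 3, Theorem 1.4]{CDP}. It gives absolute integers $M_0$ and $A$ such that an edge path in $X$ is an $(A,A)$-quasi-geodesic whenever each of its subpaths of length $l\le M_0$ has endpoints at distance at least $l/3-7$. Choose $b$ so that $3hM_0\le L/(10K)$ and $3h(A^2+1)\le g$.

Let $v,w$ be vertices of $\Sigma$ with $2\le\dist_\Sigma(v,w)\le M_0$, and suppose that the rungs containing $v$ come first. Consider the subgallery from the last rung containing $v$ to the first rung containing $w$. A path from $v$ to $w$ meets all of its rungs, so it has at most $3hM_0$ triangles, and Lemma \ref{lem:local} applies to it. Hence every geodesic of $\Sigma$ maps to an $(A,A)$-quasi-geodesic of $X$.

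A geodesic of $\Sigma$ from the first rung to the last meets every rung. So (2) follows from the Morse lemma. If $e_i$ and $e_j$ coincide in $X$ with $i<j$, then they are joined in $\Sigma$ by a path of length at most $A^2$. So $j-i\le3h(A^2+1)\le g$. But a subgallery this short is embedded, which proves (1).
\end{proof}

\section{The conformal dimension is at most $2+o(1)$}\label{sec:upper}

Let $p=2+\kappa$ with $\kappa=B\sqrt{\log\log n/\log n}$, and take $W$, $D$ and $\eta$ from Proposition \ref{prop:weights}. Since $h$ has order $\log n$, we can choose $B$, depending only on $C$, so that
\begin{equation}\label{eq:round}
D^7(1-\eta)^h\le1/2.
\end{equation}
Lift $W$ to $X$ and fix a vertex $o$ of $X$. Let $\E$ be the vector space of $1$-cochains $f\in\ell^p$ that decay exponentially, meaning that $|f(e)|=O(\ee^{-c\dist(o,e)})$ for some $c>0$. The constants here may depend on $f$ and on $T$.

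\begin{lemma}\label{lem:primitive}
Let $t$ be an oriented triangle of $X$, and let $e$ be an edge of $t$ that is not forbidden. There is $\varphi_{e,t}\in\E$ with $d\varphi_{e,t}=\one_t$ that has the following property. Every edge in its support is the last rung of a gallery with $e_0=e$, $t_1\ne t$ and no forbidden rung, whose strip has at most $h+1$ rungs at each vertex.
\end{lemma}

\begin{proof}
We assign masses to galleries starting at $e$. The trivial gallery has mass $1$, its rung is oriented as in $\partial t$, and we put $t_0=t$. Suppose that a gallery of positive mass ends at the rung $e_{j-1}$, oriented from $x$ to $y$. For \emph{each} triangle $t_j=xyw$ other than $t_{j-1}$, we divide the whole mass of the gallery between its two extensions through $t_j$. Their last rungs, the two \emph{exits}, are oriented from $x$ to $w$ and from $w$ to $y$. Galleries of mass zero are discarded. The rule for dividing the mass works in rounds of $h$ steps.

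At the start of a round, consider a gallery of positive mass. An \emph{obstacle} is a continuation of it by at most $h$ triangles, through rungs that are not forbidden, which ends in a triangle having a forbidden edge. By Lemma \ref{lem:F}(1), distinct obstacles end in distinct triangles of $T$. By Lemma \ref{lem:F}(3), these triangles contain at most two edges of $F$. By (S6), each of these edges lies in at most three of the triangles. So there are at most six obstacles.
\begin{itemize}
\item In steps $1$ to $6$ of the round, all of the mass goes to one exit. If one exit is forbidden, we take the other, which is not forbidden by Lemma \ref{lem:F}(2). Otherwise we take an exit with the smaller number of obstacles beyond it. Each step reduces the number of obstacles ahead, until none remain. So no forbidden exit occurs in the rest of the round.
\item In step $7$, all of the mass goes to the exit that does not contain the common vertex of the two preceding rungs.
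\item In steps $8$ to $h$, the mass is divided in inverse proportion to the costs $W(\cdot,t_j)$ of the two exits.
\end{itemize}
Because of step $7$, each vertex of a strip lies on at most $h+1$ rungs.

Distinct galleries of positive mass end at distinct edges of $X$. Otherwise, we reverse one of them, follow it by the other, and delete the common part. This gives a nontrivial straight gallery whose first and last rungs coincide, contrary to Proposition \ref{prop:straight}. So we may define $\varphi_{e,t}$ to take the mass of each gallery on its oriented last rung, and to vanish elsewhere. In $d\varphi_{e,t}$, the contribution of a gallery to a triangle that it enters next cancels the contributions of its two extensions through that triangle. Only the contribution of the trivial gallery to $t$ remains. So $d\varphi_{e,t}=\one_t$.

Let $E_j$ be the sum of $(\text{mass})^p\,W(e_j,t_j)$ over the galleries with $j$ triangles. By \eqref{eq:contract}, $E_j\le(1-\eta)E_{j-1}$ in steps $8$ to $h$ of a round, and $E_j\le D(1-\eta)E_{j-1}$ in steps $1$ to $7$. By \eqref{eq:round}, $E_j$ decays exponentially in $j$. The function $W$ takes finitely many values, all positive, and $\dist(e,e_j)\le j$. Hence $\varphi_{e,t}\in\E$.
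\end{proof}

\begin{proposition}\label{prop:separate}
The functions in $A_p(X)$ separate the points of $\bd X$.
\end{proposition}

\begin{proof}
Every cocycle in $\E$ has the form $du$. A geodesic between vertices $x$ and $y$ stays at distance at least the Gromov product $(x|y)_o$ from $o$, and has at most $2k+1$ vertices within distance $k$ of $o$. By exponential decay, $|u(x)-u(y)|\to0$ as $(x|y)_o\to\infty$. So $u$ extends to an element of $A_p(X)$.

Let $\gamma$ be a bi-infinite geodesic joining two given points of $\bd X$. For $f\in\E$, the sum $\langle f,\gamma\rangle$ of $f$ along $\gamma$ converges absolutely. It is enough to find a cocycle in $\E$ for which this sum is nonzero. Suppose that there is none.

Define a possibly infinite $2$-chain $z$ by $z(t)=\langle\varphi,\gamma\rangle$, where $\varphi\in\E$ satisfies $d\varphi=\one_t$. Such a $\varphi$ exists by Lemma \ref{lem:primitive}, and by our assumption the value does not depend on the choice. For any edge $e$, the cochain $\one_e$ has the same coboundary as a signed sum of these primitives, one for each triangle containing $e$. So the two have the same sum along $\gamma$. This says that $\partial z=\gamma$.

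Let $t$ be a triangle at distance more than $R$ from $\gamma$. It has two edges $e,e'$ that are not forbidden. If the supports of $\varphi_{e,t}$ and $\varphi_{e',t}$ both contained an edge of $\gamma$, then two galleries from Lemma \ref{lem:primitive}, joined through $t$, would form a straight gallery with both ends on $\gamma$. This contradicts Proposition \ref{prop:straight}. So $z(t)=0$.

Thus $\gamma$ bounds the chain $z$ within a bounded neighborhood $Y$ of itself. Parametrize $\gamma$ by the integers, and choose for each vertex $x$ of $Y$ a nearest vertex $\gamma(j_x)$. Put $\psi(x)=1$ if $j_x\ge0$, and $\psi(x)=0$ otherwise. The difference $j_x-j_y$ is bounded over the edges $xy$ of $Y$, so $d\psi$ has finite support in $Y$. Therefore
\[
1=\langle d\psi,\gamma\rangle=\langle d\psi,\partial z\rangle=\langle dd\psi,z\rangle=0,
\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
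By Section \ref{sec:spread} and Theorems \ref{thm:cd} and \ref{thm:lower}, only the upper bound remains. The group $G$ is torsion-free and has finite abelianization. By the theorems of Grushko and Stallings, it is a free product of finitely many one-ended groups $G_i$, and these are quasiconvex in $G$.

The orbit map $G_i\to X$ is a quasi-isometric embedding, so it extends continuously to an embedding of boundaries. It pulls $A_p(X)$ back into $A_p(\Gamma_i)$, where $\Gamma_i$ is a Cayley graph of $G_i$. By Proposition \ref{prop:separate} and Theorem \ref{thm:BK}, $\Confdim\bd G_i\le p$ for every $i$. Finally, the conformal dimension of a free product of one-ended hyperbolic groups is the maximum over the factors \cite[Theorem 1.1]{CM}. So $\Confdim\bd G\le p$.
\end{proof}

The proof also locates the transition for top-dimensional $\ell^q$-cohomology. The reduced group $\ell^q\overline H{}^2(X)$ is nonzero for $1<q\le2$, because of the $2$-cycle in the proof of Theorem \ref{thm:lower}. It vanishes for $2+\kappa\le q<\infty$, by Lemma \ref{lem:primitive}.

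\section{Questions}\label{sec:questions}

Theorem \ref{thm:main} leaves the following questions open.

\begin{itemize}
\item {\bf What is the true error term?} We lose a factor $D^7$ in every round of about $\log n$ steps, because we plan for the worst case everywhere in $T$. For the determinantal and uniform measures, it seems plausible that the error is at most a negative power of $n$.

\item {\bf Is the conformal dimension strictly greater than $2$?} If this holds w.h.p., then by Theorem \ref{thm:main} the groups $\pi_1(T)$ pass through infinitely many quasi-isometry classes as $n$ grows.

\item {\bf What is the topological type of the boundary?} It is one-dimensional, and the Menger curve is the natural candidate. However, a M\"obius band attached to the rest of $T$ only along its boundary can create local cut points. Such bands underlie the behavior of the $2$-torsion found in \cite{MesTwo}. Are they, w.h.p., the only obstruction?
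\end{itemize}

\end{document}
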